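\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Theo}{\bf Theorem}
\newtheorem{Lem}{\bf Lemma}
\newtheorem{Prop}{\bf Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Rlin}{R^{\mathrm{lin}}}
\allowdisplaybreaks

\title{Demand Private Coded Caching:\\ Small Caches, Two Files and Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study coded caching with $N$ files, $K$ users and cache size $M$, where no
user may learn anything about the other demands. For $N\le K$, Lu, Liu, Kang and
Li found the optimal memory-rate tradeoff up to $M=\frac1{K+1}$, and on a further
interval when $K\le 2N-2$. We give a new family of schemes that determines the
tradeoff on a further interval for every $K>2N-2$. We also determine it for
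$N\ge K(K+1)/2$ and $M\le N/(2K-1)$. These results hold over all schemes. Among
linear schemes, we determine the entire tradeoff for two files and any number of
users. For any $N$ and $K\to\infty$, we determine the linear tradeoff exactly for
$M\le1-2^{-N}$ and for $M\ge N/2$, and within a factor $1+1/\sqrt N$ for all $M$.
Whether nonlinear schemes can do better remains open; we show that the rank
inequality behind our two-file converse is false for entropies.
\end{abstract}

\section{Introduction}
Coded caching was introduced by Maddah-Ali and Niesen \cite{MN}. A server holds
$N$ files, and each of $K$ users stores the equivalent of $M$ files before the
demands are known. One broadcast of rate $R$ must then serve every user. The best
tradeoff between $M$ and $R$ is known for uncoded placement \cite{YMA18}, and
within a factor $2.00884$ in general \cite{YMA19}. Coded placement helps when
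caches are small \cite{TC,GV}. Even among linear schemes, the whole tradeoff is
known only in special cases, such as $N=K=3$ \cite{CX}.

Demand privacy adds the requirement that a user learn nothing about what the
others requested \cite{WC,GRK}. Gurjarpadhye \emph{et al.} \cite{GRK} gave an
order-optimal combination of schemes and solved the case $K=2$. That solution was
recently extended to several requests per user \cite{Lu26}. The tradeoff is also
known for very large caches \cite{WC} and very small ones \cite{NR}.

The closest work is that of Lu, Liu, Kang and Li \cite{Lu25}, whose optimality
results are listed in Table~\ref{tab}. It leaves three gaps. Its converse for
$K>2N-2$ is not matched beyond $M=\frac1{K+1}$ when $N\ge3$. It has no optimality
result for $N>K$. For two files and $K\ge4$, the middle of the curve is open.

\begin{table}[h]
\centering
\caption{Optimality Results for Demand Private Coded Caching}\label{tab}
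\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}\hline
Reference & Condition & Cache size & Schemes\\\hline
\cite{GRK} & $K=2$ & $[0,N]$ & all\\
\cite{Lu25} & $N\le K\le2N-2$ & $[0,\frac N{(K+1)(N-1)}]$ & all\\
\cite{Lu25} & $K>2N-2$ & $[0,\frac1{K+1}]$ & all\\
\cite{Lu25} & $N=2$ & $[0,\frac2K]\cup[\frac{2(K-1)}{K+1},2]$; $[0,2]$ if $K=3$ & all\\\hline
Theorem \ref{T2}(a) & $K>2N-2$ & $[\frac1{K+1},\frac{2(KN-K+1)}{K(K+1)(2N-3)}]$ & all\\
Theorem \ref{T2}(b) & $N\ge K(K+1)/2$ & $[0,\frac N{2K-1}]$ & all\\
Theorem \ref{T3} & $N=2$ & $[0,2]$ & linear\\
Theorem \ref{T4} & $K\to\infty$ & $[0,1-2^{-N}]\cup[\frac N2,N]$ & linear\\\hline
\end{tabular}
\end{table}

\subsection{Main Contributions}
$\bullet$ We show that a linear scheme can be made private at no cost if four
ranks do not depend on the other users' demands. This yields two new
constructions. One matches the converse of \cite{Lu25} for $K>2N-2$. The other
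matches the non-private converse of \cite{YMA19} for $N\ge K(K+1)/2$.

$\bullet$ We determine the linear tradeoff for two files, for all $K$ and $M$.
The main tool is a rank argument that Prakash and Krishnan \cite{PK} developed
for regenerating codes.

$\bullet$ We extend that argument by induction on the number of files. For
$K\to\infty$, this gives the exact linear tradeoff for small and large caches,
and a gap of at most $1+1/\sqrt N$ in between.

The statement one would most like is the two-file tradeoff without the linearity
assumption. We neither prove nor disprove it. Proposition~\ref{P1} identifies
the obstacle to our proof.

\subsection{Paper Organization}
Section~\ref{S2} gives the model and Section~\ref{S3} the results.
Sections~\ref{S4} and~\ref{S5} contain the achievability and converse proofs.
Section~\ref{S6} concludes.

\subsection{Notations}
We write $[a:b]=\{a,\dots,b\}$ and $[a]=[0:a-1]$, and set $\binom ab=0$ unless
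$0\le b\le a$. For subspaces, $\dim(A|B)=\dim(A+B)-\dim B$. Throughout,
$N,K\ge2$ and $m=K(N-1)+1$.

\section{System Model}\label{S2}
We use the model of \cite{GRK,Lu25}. The files $W_n$, $n\in[N]$, are independent
and uniform, with $F$ symbols each from a finite field $\mathbb F$. The server
has private randomness $P$. The demands $D_k$, $k\in[K]$, are uniform on $[N]$.
Files, demands and $P$ are mutually independent.

\emph{Placement phase.} User $k$ receives a function $Z_k$ of the files and $P$,
of size at most $(M+o(1))F$.

\emph{Delivery phase.} For the demand vector $d\in[N]^K$, the server broadcasts
a function $X_d$ of the files, $P$ and $d$, of size at most $(R+o(1))F$.

For every $k$, correctness and privacy require
\begin{equation}\label{model}
H(W_{D_k}\mid Z_k,X_D,D_k)=0,\qquad I(D_{[K]\setminus\{k\}};X_D,Z_k,D_k)=0 .
\end{equation}
The optimal tradeoff $R^{*p}_{N,K}(M)$ is the infimum of the rates achievable as
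$F\to\infty$.

A scheme is \emph{linear} if $H(P)=o(F)$ and, once $P$ and $d$ are fixed, each
cache and the broadcast consist of a fixed header and a linear function of the
files. The schemes of \cite{Lu25} and the virtual-user scheme of \cite{GRK} are
linear. Let $\Rlin_{N,K}(M)$ be the optimal tradeoff among linear schemes. Memory
sharing preserves both privacy and linearity.

A \emph{layout} is a family of subspaces $\cW_n,\cZ_k,\cX_d$ of a
finite-dimensional space $\Omega=\sum_n\cW_n$ such that
\begin{equation}\label{layout}
\cW_{d_k}\subseteq\cZ_k+\cX_d\qquad\text{for all }k\in[K],\ d\in[N]^K .
\end{equation}
It is \emph{standard of size $L$} if $\Omega=\bigoplus_n\cW_n$ and every $\cW_n$
has dimension $L$. For each value of $P$, a linear scheme gives a standard layout
of size $F$, in which $\Omega$ is the space of linear forms in the file symbols.

\section{Main Results}\label{S3}
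\subsection{A New Achievable Scheme}
\begin{Theo}\label{T1}
For $t\in[1:m]$, let $L_t=\binom mt-\binom{m-K-1}{t}$. A linear scheme achieves
\[
(M_t,R_t)=\left(\frac{\binom m{t-1}-\binom{m-N}{t-1-N}}{L_t},\;
N-\frac{N\binom{m-1}{t-1}}{L_t}\right).
\]
\end{Theo}

\emph{Sketch of Proof:} We realize the files inside an exterior power, keeping
only the part that the caches and the privacy constraint need. The full proof is
in Section~\ref{S4B}.

\begin{remark}[Relations to known schemes]\label{R1}
Sharing $(M_t,R_t)$ with the trivial pair $(0,N)$, with weight $L_t/\binom mt$ on
the former, gives
\begin{equation}\label{old}
\left(\frac{\binom m{t-1}-\binom{m-N}{t-1-N}}{\binom mt},\;
N\Big(1-\frac tm\Big)\right),\qquad t\in[0:m].
\end{equation}
These are the pairs of \cite[Theorem 1]{Lu25}, so Theorem~\ref{T1} contains that
result. The \emph{mirror images} of the pairs \eqref{old}, obtained by exchanging
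the two coordinates, are achieved by the linear scheme of \cite[Theorem 2]{GRK}.
Our schemes satisfy \eqref{model}; we do not claim privacy against colluding users.
\end{remark}

\subsection{Optimal Results for Small Cache Size}
\begin{Theo}\label{T2}
The following hold over all schemes.

(a) If $K>2N-2$ and $\frac1{K+1}\le M\le\frac{2(KN-K+1)}{K(K+1)(2N-3)}$, then
\[
R^{*p}_{N,K}(M)=\frac{NK}{K+2}\left(\frac{K+3}{K+1}-M\right).
\]

(b) If $N\ge K(K+1)/2$ and $0\le M\le\frac N{2K-1}$, then
\[
R^{*p}_{N,K}(M)=K-\frac{K(K+1)}{2N}M .
\]
\end{Theo}
\begin{IEEEproof}
(a) By \cite[Theorem 3]{Lu25}, every achievable pair with $K>2N-2$ satisfies
\[
\tfrac{K(K+1)}2M+\tfrac{(K+1)(K+2)}{2N}R\ge\tfrac{K(K+3)}2 ,
\]
which is the required lower bound. We have $L_1=K+1$ and $L_2=K(K+1)(2N-3)/2$.
Theorem~\ref{T1} therefore gives the pairs
\[
\Big(\frac1{K+1},\frac{NK}{K+1}\Big)\quad\text{and}\quad
\Big(\frac{2(KN-K+1)}{K(K+1)(2N-3)},\,N-\frac{2N(N-1)}{(K+1)(2N-3)}\Big).
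\]
Both meet the bound with equality. Memory sharing covers the interval.

(b) For $N\ge K(K+1)/2$, the bound $R\ge K-\frac{K(K+1)}{2N}M$ holds even without
privacy, by \cite[Theorem 2]{YMA19} with $s=K$ and $\alpha=\ell=1$.
Section~\ref{S4C} achieves the pairs $(0,K)$ and
$\big(\frac N{2K-1},\frac{3K(K-1)}{2(2K-1)}\big)$, which lie on this line.
\end{IEEEproof}

\begin{remark}[Relations to known optimality results]
Part (a) was known for $N=2$ \cite{Lu25}, and part (b) for $K=2$ \cite{GRK}.
Together with \cite[Theorem 4]{Lu25}, part (a) gives the tradeoff past its first
corner for every $K\ge N$.
\end{remark}

\subsection{Optimal Linear Schemes for the Case $N=2$}
\begin{Theo}\label{T3}
For every $K\ge2$, the function $\Rlin_{2,K}$ on $[0,2]$ is the lower convex
envelope of the points
\[
Q_t=\left(\frac{t(t+K-1)}{K(K+1)},\ \frac{2(K+1-t)}{K+1}\right),
\qquad t\in[0:\lceil K/2\rceil],
\]
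and their mirror images.
\end{Theo}

\emph{Sketch of Proof:} The points $Q_t$ are the pairs \eqref{old} for $N=2$, so
achievability follows from Remark~\ref{R1}. Section~\ref{S5B} derives the line
through each edge of the envelope from one rank inequality.

\subsection{Optimal Linear Schemes for Many Users}
Fixing the demand of one user turns a scheme for $K+1$ users into one for $K$
users. Hence $\Rlin_{N,K}(M)$ is nondecreasing in $K$, and it has a limit
$\Rlin_N(M)\le N$. Put $f_j(p)=p+p^2+\dots+p^j$.

\begin{Theo}\label{T4}
(a) For $0\le p\le\frac12$,
\[
\Rlin_N\big(f_N(p)\big)=N(1-p),\qquad \Rlin_N\big(N(1-p)\big)=f_N(p).
\]
This determines $\Rlin_N$ on $[0,1-2^{-N}]\cup[N/2,N]$.

(b) Let $\ell(M)=\frac{N(N-M)}{N+(N-1)M}$. For all $M\in[0,N]$,
\[
\ell(M)\le\Rlin_N(M)\le\big(1+1/\sqrt N\big)\,\ell(M).
\]
\end{Theo}

\emph{Sketch of Proof:} We replace the caches of many users by a nested chain of
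subspaces. Quotienting by a member of the chain and by one file leaves a problem
with one file fewer. The full proof is in Section~\ref{S5C}.

\begin{remark}[Relations to known converse results]
The lower bounds do not use privacy, so Theorem~\ref{T4} also holds for ordinary
coded caching. For linear schemes and many users, it replaces the factor
$2.00884$ of \cite{YMA19} by one that tends to $1$ as $N$ grows. For $M\ge N/2$,
the optimal rate is that of decentralized uncoded placement \cite{YMA18}.
\end{remark}

\subsection{The Role of Linearity}
Tian \cite{Tian26} recently showed that the regenerating-code tradeoff of
\cite{PK} holds without linearity. The inequality we use has no such extension,
already for the parameters that $K=4$ requires.

\begin{Prop}\label{P1}
There are functions $U_j,Y_j$, $j\in[1:5]$, of a finite random variable $\Omega$
such that
\[
3H(\Omega)+\sum_{i<j}H(U_i|Y_j)<2\sum_jH(U_j|Y_j).
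\]
Thus Lemma~\ref{L3} below is false for entropies when $T=5$ and $r=2$.
\end{Prop}

The proof is in the Appendix. It does not produce a caching scheme.

\section{Proof of Achievable Schemes}\label{S4}
\subsection{From Layouts to Private Schemes}
Secret precoding of the files and encrypted headers were used for particular
schemes in \cite{WC,GRK,Lu25,Lu26}. The next lemma gives a general criterion for
them to work.

\begin{Lem}\label{L1}
Consider a standard layout of size $L$. Suppose that, for each $k$, the
dimensions of
\[
\cX_d,\qquad\cX_d\cap\cZ_k,\qquad\cX_d\cap\cW_{d_k},\qquad
\cX_d\cap\cZ_k\cap\cW_{d_k}
\]
depend on $d$ only through $d_k$. Then a linear private scheme achieves
$M=\max_k\dim\cZ_k/L$ and $R=\max_d\dim\cX_d/L$.
\end{Lem}
\begin{IEEEproof}
The server draws a uniformly random ordered basis of every $\cW_n$, $\cZ_k$ and
$\cX_d$, all independently. It splits each file into $L$ subfiles. Let
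$e:\Omega\to\mathbb F^{F/L}$ be the linear map that sends the $i$-th basis vector
of $\cW_n$ to the $i$-th subfile of $W_n$. Let $\mathcal R_k$ be the space of
linear relations among the bases of $\cZ_k$, $\cX_d$ and $\cW_{d_k}$. The number
of possible values of $\mathcal R_k$ does not depend on $F$, so we may encode it
in a fixed cyclic group.

\emph{Placement Phase.} User $k$ stores the values of $e$ on the basis of
$\cZ_k$, and an independent uniform group element $S_k$.

\emph{Delivery Phase.} The server sends the values of $e$ on the basis of
$\cX_d$, and $\mathcal R_k+S_k$ for every $k$. The headers and $H(P)$ are $O(1)$.

\emph{Proof of Correctness.} User $k$ recovers $\mathcal R_k$. By \eqref{layout},
these relations express each basis vector of $\cW_{d_k}$ through the other two
bases. Applying $e$ gives the subfiles of $W_{d_k}$.

\emph{Proof of Privacy.} The headers of the other users are uniform and
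independent of the rest of user $k$'s view. Given all bases, $e$ is a uniformly
random linear map. The values that user $k$ sees are therefore uniform subject to
those relations in $\mathcal R_k$ that involve only the first two bases. So it
suffices to show that the law of $\mathcal R_k$ depends only on $d_k$.

That law is determined by the isomorphism class of the triple
$(\cZ_k,\cX_d,\cW_{d_k})$ inside its sum, which is $\cZ_k+\cX_d$. Any triple of
subspaces spanning a space is a direct sum of copies of eight basic triples
\cite[Section 6.3]{Eti}. Seven consist of a line lying in a prescribed nonempty
set of the three subspaces. The eighth consists of three distinct lines in a
plane. The multiplicities are determined by the dimensions of the subspaces,
their pairwise and triple intersections, and their sum. By hypothesis, these
depend only on $d_k$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{T1}}\label{S4B}
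\subsubsection*{Example 1}
Let $t=1$. File $n$ has subfiles $w_{n,*}$ and $w_{n,k}$, $k\in[K]$. User $k$
caches $\sum_nw_{n,k}$. For every $n$ and $k$, the server sends $w_{n,k}$ if
$d_k\ne n$, and $w_{n,k}-w_{n,*}$ if $d_k=n$. User $k$ obtains $w_{d_k,k}$ from
its cache, then $w_{d_k,*}$, and then the rest of its file. \hfill$\square$

For general $t$ we use exterior powers, as has been done for storage codes
\cite{DLW}. Let $E$ be the $m$-dimensional space with basis $x_*$ and $x_{k,n}$,
where $k\in[K]$ and $n\in[1:N-1]$. Put $x_{k,0}=x_*-\sum_{n\ge1}x_{k,n}$. For
each $k$, the vectors $x_{k,0},\dots,x_{k,N-1}$ are independent. For each $n$,
the space $H_n=\operatorname{span}(x_*,x_{0,n},\dots,x_{K-1,n})$ has dimension $K+1$.

A demand $d$ defines a linear form $y=y_d$ on $E$, with $y(x_*)=1$ and
$y(x_{k,n})=\mathbf 1\{d_k=n\}$ for all $k$ and $n$. Let $\iota$ be contraction
with $y$, so that
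\begin{equation}\label{cartan}
\iota(x\wedge a)=y(x)\,a-x\wedge\iota a\qquad(x\in E).
\end{equation}
Define $\cW_n=H_n\wedge\Lambda^{t-1}E$, which has dimension $L_t$. In the
external direct sum $\Omega=\bigoplus_n\cW_n$, put
\[
\cZ_k=\{(x_{k,n}\wedge a)_{n\in[N]}:a\in\Lambda^{t-1}E\},\qquad
\cX_d=\bigoplus_n(\cW_n\cap\ker\iota).
\]

\emph{Performance.} The kernel of $a\mapsto(x_{k,n}\wedge a)_n$ consists of the
multiples of $x_{k,0}\wedge\dots\wedge x_{k,N-1}$. Hence
$\dim\cZ_k=\binom m{t-1}-\binom{m-N}{t-1-N}$.

The map $\iota$ sends $\Lambda^tE$ into $B=\Lambda^{t-1}(\ker y)$, and it vanishes
on $B$. By \eqref{cartan}, $\iota(x_*\wedge b)=b$ for $b\in B$. So $\iota$ maps
each $\cW_n$ onto $B$, and it identifies $\Omega/\cX_d$ with $B^N$. Thus
$\dim\cX_d=NL_t-N\binom{m-1}{t-1}$.

\emph{Proof of Correctness.} For $b\in B$, \eqref{cartan} gives
$\iota(x_{k,n}\wedge b)=\mathbf 1\{d_k=n\}\,b$. The image of $\cZ_k$ in $B^N$
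therefore contains the whole $d_k$-th component. That component is the image of
$\cW_{d_k}$, which proves \eqref{layout}.

\emph{Proof of Privacy.} We check the hypothesis of Lemma~\ref{L1}. The
dimensions of $\cX_d$ and $\cX_d\cap\cW_n$ are constant. Next,
\[
\cX_d\cap\cZ_k=\{(x_{k,n}\wedge a)_n:\ \iota(x_{k,n}\wedge a)=0\text{ for all }n\}.
\]
If $d_k=d'_k$, then $y_d$ and $y_{d'}$ have the same nonzero restriction to the
span of $x_{k,0},\dots,x_{k,N-1}$. Extend these vectors to a basis of $E$, once
within $\ker y_d$ and once within $\ker y_{d'}$. This gives an automorphism of $E$
that fixes them and carries one form to the other. So the two intersections have
equal dimension.

Finally, an element $w$ of $\cX_d\cap\cZ_k\cap\cW_{d_k}$ satisfies $\iota w=0$ and
$x_{k,d_k}\wedge w=0$. By \eqref{cartan}, $w=0$. Lemma~\ref{L1} now gives
Theorem~\ref{T1}.

\subsection{The Schemes for Theorem \ref{T2}(b)}\label{S4C}
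For the pair $(0,K)$, take $L=1$ and $\cZ_k=0$, and let $\cX_d$ be the sum of $K$
files that include the requested ones. Lemma~\ref{L1} applies.

For the other pair, take $L=2K-1$. Let $\cW_n$ be spanned by vectors $w_{n,k}$,
$k\in[K]$, and a further space $\mathcal F_n$ of dimension $K-1$. Put
$\cZ_k=\operatorname{span}\{w_{n,k}:n\in[N]\}$. If $d$ requests $s$ distinct
files, choose one \emph{leader} among the users requesting each. Let $\cX_d$ be
spanned by:
\begin{enumerate}
\item $\mathcal F_n$, for every requested $n$;
\item $w_{d_k,l}+w_{d_l,k}$, for every unordered pair of leaders $k\ne l$;
\item $w_{d_k,l}+w_{c(k,l),k}$, for every ordered pair $k\ne l$ that are not both
leaders, where for fixed $k$ the $c(k,l)$ are distinct unrequested files;
\item $\binom{K-s}2$ independent vectors from the spaces $\mathcal F_n$ of
unrequested files.
\end{enumerate}
The last two items occur only if $s<K$. There are then at least $K-1$ unrequested
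files, because $N\ge K(K+1)/2\ge2K-2$, so the choices are possible. User $k$
obtains every $w_{d_k,l}$ with $l\ne k$ from items 2 and 3. Thus \eqref{layout} holds.

View the sums in items 2 and 3 as edges between the vertices $w_{n,l}$. The edges
of item 2 form a matching, and each edge of item 3 ends in its own leaf. So each
component is a star, or two stars joined at their centers. The neighbors of a
center $w_{n,l}$ have as second indices the users other than $l$ that request
$n$, once each. Hence the vertices of a component have distinct second indices.
Also, no two of them belong to the same requested file.

A nonzero combination of the edges of a tree has at least two nonzero
coordinates. It follows that the edges are independent, that
$\cX_d\cap\cZ_k=0$, and that $\cX_d\cap\cW_{d_k}=\mathcal F_{d_k}$. Moreover,
\[
\dim\cX_d=s(K-1)+K(K-1)-\tbinom s2+\tbinom{K-s}2=3\tbinom K2 .
\]
Lemma~\ref{L1} gives the pair $\big(\frac N{2K-1},\frac{3K(K-1)}{2(2K-1)}\big)$.

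\section{Proof of Converse Bounds}\label{S5}
\subsection{Chains of Subspaces}
The two lemmas in this subsection restate the iterated intersection argument of
Prakash and Krishnan \cite{PK} in the form we need.

\begin{Lem}\label{L2}
Let $U_1,\dots,U_T$ be subspaces of $\Omega$. There are subspaces $V_{i,s}$,
$1\le s<i\le T$, with $V_{i,s}$ determined by $U_1,\dots,U_{i-1}$, such that:

(a) for every $i$ and every subspace $Y$, with equality when $Y=0$,
\[
\sum_{s<i}\dim(V_{i,s}+Y)\le\sum_{l<i}\dim(U_l+Y);
\]

(b) for every integer $r\ge0$,
\[
\sum_{i}\sum_{s<i}\dim(U_i\cap V_{i,s})\ge r\sum_i\dim U_i-\tbinom{r+1}2\dim\Omega .
\]
\end{Lem}
\begin{IEEEproof}
Put $V_{i,0}=\Omega$. For $s\ge1$, put $V_{1,s}=0$ and
$V_{i+1,s}=V_{i,s}+(U_i\cap V_{i,s-1})$. By induction, $V_{i,s}$ decreases with
$s$ and vanishes for $s\ge i$.

Fix $i$ and write $A_s=U_i\cap V_{i,s}$, so that $A_0=U_i$ and $A_i=0$. The sum of
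$V_{i,s}$ and $A_{s-1}$ is $V_{i+1,s}$, and their intersection is $A_s$. By
submodularity,
\begin{equation}\label{swap}
\dim(V_{i+1,s}+Y)+\dim(A_s+Y)\le\dim(V_{i,s}+Y)+\dim(A_{s-1}+Y),
\end{equation}
with equality when $Y=0$. Summing over $s\in[1:i]$ proves (a) by induction on $i$.

For (b), take $Y=0$ in \eqref{swap}, multiply by $s-1$, and sum over $s$. This gives
\[
\sum_{s\ge1}(s-1)(\dim V_{i+1,s}-\dim V_{i,s})=\sum_{s\ge1}\dim A_s .
\]
So the left side of (b) equals $\sum_{s\ge1}(s-1)v_s$, where $v_s=\dim V_{T+1,s}$.
Finally, $\sum_{s\ge1}v_s=\sum_i\dim U_i$ and
$\sum_{s\ge1}(r+1-s)v_s\le\binom{r+1}2\dim\Omega$.
\end{IEEEproof}

\begin{Lem}\label{L3}
For subspaces $U_j,Y_j$ of $\Omega$, $j\in[1:T]$, and every integer $r\ge0$,
\[
\tbinom{r+1}2\dim\Omega+\sum_{i<j}\dim(U_i|Y_j)\ge r\sum_j\dim(U_j|Y_j).
\]
\end{Lem}
\begin{IEEEproof}
Replace each $U_j$ by a complement of $U_j\cap Y_j$ in $U_j$. This keeps the
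right side and does not increase the left side. Now $U_j\cap Y_j=0$, so
$\dim(U_j\cap V_{j,s})\le\dim(V_{j,s}|Y_j)$. By Lemma~\ref{L2}(a), the sum of
these terms over $s<j$ is at most $\sum_{i<j}\dim(U_i|Y_j)$. Apply Lemma~\ref{L2}(b).
\end{IEEEproof}

\subsection{Proof of Theorem \ref{T3}}\label{S5B}
Consider a linear scheme with $N=2$. We normalize entropies by the file size and
omit terms that vanish as $F\to\infty$. Given $P$, entropies are dimensions, and
conditioning on $P$ changes them only by such terms. Apply Lemma~\ref{L3} in
$\Omega/\cW_1$ and average over $P$. This gives
\begin{equation}\label{ent}
\tbinom{r+1}2+\sum_{0\le i<j\le K}H(U_i|Y_j,W_1)\ge r\sum_{j=0}^KH(U_j|Y_j,W_1)
\end{equation}
whenever each $U_j$ and $Y_j$ is a cache, a broadcast, a file or a constant.

By \eqref{model}, the law of $(X_d,Z_k,W_{d_k})$ depends on $d$ only through $d_k$;
see also \cite[Lemma 4]{Lu25}. Comparing with the demand in which everyone requests
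file $n$, we see that $(X_d,W_n)$ has the same law for all $d$ in which $n$ is
requested.

For $k\in[K]$, let $X^{(k)}$ be the broadcast when user $k$ alone requests file
$0$. Let $X^{(K)}$ be the broadcast when nobody does. File $1$ is requested in
all these demands.

\emph{Small caches.} Since $I(X^{(0)};W_0)+I(X^{(0)};W_1)\le R$, we may label the
files so that $\lambda=I(X^{(j)};W_1)\le R/2$. By the above, $\lambda$ does not
depend on $j$. In \eqref{ent}, take $Y_j=X^{(j)}$, $U_j=Z_j$ for $j<K$, and
$U_K=W_0$. For $i<j$, user $i$ decodes $W_1$ from $Y_j$, so
\[
H(U_i|Y_j,W_1)=H(Z_i|Y_j)-H(W_1|Y_j)\le M-1+\lambda .
\]
Also, $U_j$ and $Y_j$ determine $W_0$, so
\[
H(U_j|Y_j,W_1)\ge H(W_0|Y_j,W_1)\ge1-R+\lambda .
\]
Hence, for every integer $r\ge0$,
\begin{equation}\label{two}
\tbinom{r+1}2+\tbinom{K+1}2(M-1+\lambda)\ge r(K+1)(1-R+\lambda).
\end{equation}
At the point $Q_t$, with $\lambda=R/2$, the left side minus the right side is
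$\binom{r+1}2+\binom t2-rt=(t-r)(t-r-1)/2$.

For $r\le K/2$, we may replace $\lambda$ by its upper bound $R/2$ in \eqref{two}.
The result is the line through $Q_r$ and $Q_{r+1}$.

If we average \eqref{two} over $r=\lfloor K/2\rfloor$ and $r=\lceil K/2\rceil$,
then $\lambda$ cancels and we get a lower bound on $M+R$. It is tight at
$Q_{\lceil K/2\rceil}$, and hence also at the mirror image of that point. Since
$Q_{\lceil K/2\rceil}$ satisfies $M\le R$, this is the middle edge of the envelope.

\emph{Large caches.} Let $\mu_k=I(Z_k;W_1)$, and let $\mu$ be the mean of the
$\mu_k$. Label the files afresh so that $\mu\le M/2$, and number the users so that
$\mu_0\ge\dots\ge\mu_{K-1}$. In \eqref{ent}, take $U_0=X^{(K)}$ with $Y_0$
constant, and $(U_{k+1},Y_{k+1})=(X^{(k)},Z_k)$ for $k\in[K]$.

For $i\le k$, user $k$ decodes $W_1$ from $U_i$, so
$H(U_i|Z_k,W_1)\le R-1+\mu_k$. By the ordering of the users,
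$\sum_k(k+1)\mu_k\le\binom{K+1}2\mu$. As before,
$H(X^{(k)}|Z_k,W_1)\ge1-M+\mu_k$. Finally, privacy gives
\[
H(U_0|W_1)=H(X^{(k)}|W_1)\ge1-M+\mu_k\qquad\text{for every }k,
\]
so $H(U_0|W_1)\ge1-M+\mu$. We obtain \eqref{two} with $(M,R,\lambda)$ replaced by
$(R,M,\mu)$. This gives the mirrored edges and completes the proof.

\subsection{Proof of Theorem \ref{T4}}\label{S5C}
Fix $N$. Call a layout \emph{$j$-spanned} if $\Omega$ is the sum of $j$ of the
spaces $\cW_n$. The sum need not be direct. Write
\[
\omega=\dim\Omega,\qquad x=\Ex_d\dim\cX_d,\qquad z=\Ex_k\dim\cZ_k ,
\]
where $d$ and $k$ are uniform. Call $(\beta,\gamma)$ \emph{$j$-valid} if, for every
$\epsilon>0$, all $j$-spanned layouts with sufficiently many users, over any
finite field, satisfy
\[
x+\beta z\ge(\gamma-\epsilon)\omega .
\]
Every pair is $0$-valid.

\begin{Lem}\label{L4}
Let $0\le j<N$, and let $(\beta,\gamma)$ be $j$-valid with $\beta\ge0$. Let $q\ge0$
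satisfy $\sigma:=\gamma+\beta-2\beta q\le1$. Then
\[
\left(\frac{1+j\sigma}{j+1},\ \frac{1+j(\gamma-\beta q^2)}{j+1}\right)
\]
is $(j+1)$-valid.
\end{Lem}
\begin{IEEEproof}
Take a $(j+1)$-spanned layout, and let $n$ be one of its spanning files. Bars
denote images in $\bar\Omega=\Omega/\cW_n$, and $\bar\omega,\bar z$ are the
corresponding quantities. Put $c=\omega-z$ and $\bar c=\bar\omega-\bar z$.

Fix $T\ge2$. Choose distinct users $k_1,\dots,k_T$ uniformly at random, and apply
Lemma~\ref{L2} to $U_i=\bar\cZ_{k_i}$ in $\bar\Omega$. Let $d^i$ be uniform among
the demands in which $k_1,\dots,k_{i-1}$ request $n$, and put $X_i=\cX_{d^i}$.
Below, $o(1)$ refers to $K\to\infty$ with $T$ fixed, uniformly over layouts.

The law of $d^i$ has density $N^{i-1}\binom{\nu(d)}{i-1}/\binom K{i-1}$ with
respect to the uniform law, where $\nu(d)$ counts the requests for $n$. This
density is bounded and tends to $1$ in probability. Hence
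$\Ex\dim X_i=x+o(1)\omega$.

For $l<i$, we have $\cW_n\subseteq\cZ_{k_l}+X_i$. Therefore
\[
\dim X_i\ge\dim(X_i|\cZ_{k_l})=\dim(\cW_n|\cZ_{k_l})+\dim(\bar X_i|U_l).
\]
The first term on the right has mean $c-\bar c$. Sum over $l<i$, and use
Lemma~\ref{L2}(a) with $Y=\bar X_i$ and with $Y=0$. We get
\begin{equation}\label{s1}
(i-1)\big(x-c+\bar c+o(1)\omega\big)\ge\Ex\sum_{s<i}\dim(\bar X_i|V_{i,s}).
\end{equation}

Now condition on $k_1,\dots,k_{i-1}$, which fixes $V_{i,s}$. The remaining users,
with the demands of $k_1,\dots,k_{i-1}$ set to $n$, form a $j$-spanned layout in
$\bar\Omega/V_{i,s}$. In that layout, $k_i$ and $d^i$ are uniform. Validity gives
\[
\Ex\dim(\bar X_i|V_{i,s})\ge\gamma\,\Ex(\bar\omega-\dim V_{i,s})
-\beta\,\Ex\big(\dim U_i-\dim(U_i\cap V_{i,s})\big)-o(1)\omega .
\]
Since $\Ex\sum_{s<i}\dim V_{i,s}=(i-1)\bar z$, substituting into \eqref{s1} yields
\[
(i-1)\big(x-c+\bar c-\gamma\bar c+\beta\bar z+o(1)\omega\big)
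\ge\beta\,\Ex\sum_{s<i}\dim(U_i\cap V_{i,s}).
\]
Sum over $i\le T$, apply Lemma~\ref{L2}(b) with $r=\lfloor qT\rfloor$, and divide
by $\binom T2$. Given $\epsilon>0$, take $T$ large and then $K$ large. We obtain
\begin{align}
x+\epsilon\omega&\ge c-\bar c+\gamma\bar c-\beta\bar z+\beta(2q\bar z-q^2\bar\omega)\nonumber\\
&=c-(1-\sigma)\bar c-\beta(1-q)^2\bar\omega .\label{s2}
\end{align}

For any subspace $A$, the $j+1$ spanning files also span $\Omega/A$, so
\[
\sum_n\operatorname{codim}(A+\cW_n)\le j\operatorname{codim}A .
\]
Thus the averages of $\bar c$ and $\bar\omega$ over these files are at most
$\frac j{j+1}c$ and $\frac j{j+1}\omega$. Both have nonpositive coefficients in
\eqref{s2}, so
\[
x+\epsilon\omega\ge\frac{1+j\sigma}{j+1}(\omega-z)-\frac j{j+1}\beta(1-q)^2\omega .
\]
This is the claim, because $\sigma-\beta(1-q)^2=\gamma-\beta q^2$.
\end{IEEEproof}

\begin{Lem}\label{L5}
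If $(\beta,\gamma)$ is $N$-valid with $\beta\ge0$, and $R=\Rlin_N(M)$, then
\[
R+\beta M\ge N\gamma\qquad\text{and}\qquad M+\beta R\ge N\gamma .
\]
\end{Lem}
\begin{IEEEproof}
For the first inequality, fix $P$ in a linear scheme with many users. For the
second, we exchange caches and broadcasts, as in \cite{AST,Lu25}. Take a layout
with $N^K$ users, indexed by $u\in[N]^K$. For $k\in[K]$, let $d^{(k)}$ be the
demand in which each user $u$ requests $u_k$. Then $\cZ'_k=\cX_{d^{(k)}}$ and
$\cX'_u=\cZ_u$ form a layout with $K$ users. Apply validity to it.
\end{IEEEproof}

\emph{Upper bounds.} The first coordinate in \eqref{old} equals
$\sum_{i=1}^N\binom{m-i}{t-i}/\binom mt$, which is at most $f_N(t/m)$. Let
$K\to\infty$. Using \eqref{old} with $t=\lfloor pm\rfloor$, and its mirror image
with $t=\lceil pm\rceil$, gives
\begin{equation}\label{up}
\Rlin_N(f_N(p))\le N(1-p),\qquad\Rlin_N(N(1-p))\le f_N(p),\qquad0\le p\le1 .
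\end{equation}

\emph{Proof of (a).} Let $p\le\frac12$ and $q=1-p$, and evaluate $f_j$ and $f_j'$
at $p$. We claim that
\[
(\beta_j,\gamma_j)=\big(f_j'/j,\ (f_j+qf_j')/j\big)
\]
is $j$-valid for $j\in[1:N]$. For $j=1$ the pair is $(1,1)$, which
Lemma~\ref{L4} produces from the $0$-valid pair $(0,0)$. In the inductive step,
\[
j\sigma=f_j+pf_j'=\sum_{i=1}^j(i+1)p^i\le j ,
\]
so Lemma~\ref{L4} applies. From $f_{j+1}=p+pf_j$ we get
\[
1+j\sigma=f_{j+1}',\qquad
1+j(\gamma_j-\beta_jq^2)=1+f_j+pqf_j'=f_{j+1}+qf_{j+1}' ,
\]
which proves the claim.

By Lemma~\ref{L5}, both $R+f_N'M/N$ and $M+f_N'R/N$ are at least $f_N+qf_N'$.
Setting $M=Nq$ in the first and $M=f_N$ in the second shows that \eqref{up} holds
with equality.

\emph{Proof of (b).} Fix $\beta\in(0,1]$, and let $\gamma$ be the supremum of the
values for which $(\beta,\gamma)$ is $N$-valid. Then $0\le\gamma\le1$, where the
upper bound comes from the layout with $\cZ_k=0$ and $\cX_d=\Omega$. The pair
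$(\beta,\gamma)$ is itself $N$-valid, and hence $(N-1)$-valid. Define $\rho\ge0$ by
\[
2\beta\rho=(N-1)\gamma+1-\beta .
\]
Apply Lemma~\ref{L4} with $j=N-1$ and $q=\rho/(N-1)$. Here
$\sigma=\frac{N\beta-1}{N-1}\le1$, and the new pair again has first entry $\beta$.
Maximality of $\gamma$ therefore gives $\gamma\ge1-\rho^2\beta/(N-1)$, which is
equivalent to $\beta(1+\rho)^2\ge N$. Consequently,
\[
(N-1)\gamma=2\beta(1+\rho)-\beta-1\ge2\sqrt{N\beta}-\beta-1 .
\]

Let $R=\Rlin_N(M)$, $a=1+\frac{N-1}NM$ and $b=1+\frac{N-1}NR$. By Lemma~\ref{L5},
both $a+\beta b$ and $b+\beta a$ are at least $2\sqrt{N\beta}$. Taking
$\beta=\min(a/b,b/a)$ gives $ab\ge N$, that is, $R\ge\ell(M)$.

For the upper bound, \eqref{up} and $f_N(p)\le p/(1-p)$ give $R\le N/(M+1)$ and
$R\le(N-M)/M$. For $0<M<N$, the ratios of these bounds to $\ell(M)$ are
\[
1+\frac{M^2}{(N-M)(M+1)}\qquad\text{and}\qquad1+\frac1M-\frac1N .
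\]
The first increases with $M$ and the second decreases. At the positive root $M_0$
of $M_0^2+M_0=N$, both equal $1+\frac1{M_0+1}<1+\frac1{\sqrt N}$. At $M=0$ and
$M=N$, the bounds \eqref{up} equal $\ell(M)$. This completes the proof.

\section{Conclusions}\label{S6}
The optimal private tradeoff is now known past its first corner for every
$K\ge N$, and on an initial interval for $N\ge K(K+1)/2$. Among linear schemes,
it is known completely for two files. For many users, it is known exactly at both
ends of the memory range and within $1+1/\sqrt N$ elsewhere.

The main open question is whether Theorem~\ref{T3} holds for nonlinear schemes
when $K\ge4$. By Proposition~\ref{P1}, a proof would need more than an entropy
version of Lemma~\ref{L3}. The exact linear tradeoff for $N\ge3$ in the middle
memory range also remains open.

\appendix[Proof of Proposition \ref{P1}]
We combine a classical four-point distribution that violates Ingleton's
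inequality (see \cite{MS}) with secret sharing. Let $(A_0,B_0)$ equal $(0,0)$,
$(0,1)$ and $(1,1)$ with probabilities $\frac14,\frac12,\frac14$. Then
$\eta=I(A_0;B_0)>0$. Let $a,b,c,d$ be further independent uniform bits, and let
$\rho=a+b+c+d$, with sums modulo $2$. Put $\Omega=(A_0,B_0,a,b,c,d)$,
$h=H(\Omega)$, and
\[
A=(A_0,a,c),\quad B=(B_0,b,d),\quad A'=(A_0,a,d),\quad B'=(B_0,b,c).
\]
Each of the pairs $(A,B)$ and $(A',B')$ determines $\Omega$ and has mutual
information $\eta$. Also $I(A;B|A')=I(A;B|B')=0$.

Let $(C,C')=(A_0,A_0)$ if $A_0=B_0$, and $(C,C')=(\rho,\rho+1)$ otherwise. Then
$C$ and $C'$ are independent uniform bits. Define
\[
E=\begin{cases}(0,a+c),&C=0,\\(1,b+d),&C=1,\end{cases}\qquad
E'=\begin{cases}(0,a+d),&C'=0,\\(1,b+c),&C'=1.\end{cases}
\]
Given $(A_0,B_0,\rho)$, the second entries of $E$ and $E'$ are independent and
uniform. Hence $I(E;E')=0$.

The event $E=(0,s)$ says that $A_0=0$, that $a+c=s$, and that $B_0=0$ or $b+d=s$.
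This is a condition on $A$ together with a condition on $B$, and it fixes $A_0$.
So $A$ and $B$ are independent given this event. The event $E=(1,s)$ has the same
form and fixes $B_0$. Thus $I(A;B|E)=0$. In the same way, $I(A';B'|E')=0$, which gives
\[
H(E'|A')+H(E'|B')=H(E')-\eta .
\]

Now take many independent copies, normalize entropies by their number, and omit
vanishing terms. By the Slepian--Wolf theorem \cite{SW}, for any $Y$ and $Y'$
there is a function $[Y|Y']$ of $Y$, of entropy $H(Y|Y')$, that determines $Y$
together with $Y'$. Choose
\begin{align*}
(U_1,\dots,U_5)&=\big(A,\ B,\ E',\ [B'|A'],\ \Omega\big),\\
(Y_1,\dots,Y_5)&=\big(\emptyset,\ [A|B],\ (E,[A|E,E'],[B|A,E,E']),\ A',\ B'\big).
\end{align*}
The variable $Y_3$ adds to $E$ a function of $A$ and a function of $B$, so
$I(A;B|Y_3)=0$. It has entropy at most $h-H(E')$, and together with $E'$ it
determines $\Omega$. Hence $H(\Omega|Y_3)=H(E'|Y_3)=H(E')$.

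The quantities $\tau_j=\sum_{i<j}H(U_i|Y_j)-2H(U_j|Y_j)$ are therefore
\begin{gather*}
\tau_1=-2H(A),\qquad\tau_2=\eta-2H(B),\qquad\tau_3=-H(E'),\\
\tau_4=H(E'|A')-H(\Omega|A'),\qquad\tau_5=H(E'|B')-H(\Omega|B').
\end{gather*}
Since $H(A)+H(B)=H(A')+H(B')=h+\eta$, we get $3h+\sum_j\tau_j=-\eta<0$. The strict
inequality persists for a sufficiently large finite number of copies.

\end{document}
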